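# The Neumann isoperimetric inequality on convex domains by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dai–Wei–Zhang estimate for the Neumann isoperimetric constant of a convex domain under a lower Ricci curvature bound. We measure, in two ways, the set of pairs of points whose connecting geodesic meets the dividing hypersurface within a fixed initial fraction of its length. The only comparison result used is Bishop's inequality for the polar volume element. The constant improves from $40^ne^{11(n-1)\sqrt Kd}$ to $2^{n+1}e^{2(n-1)\sqrt Kd}$.

## 1. Statement and background

Let $M$ be a complete Riemannian $n$-manifold. We call a domain $\Omega\subset M$ *convex* if any two of its points are joined by at least one minimizing geodesic of $M$ that lies in $\Omega$. No regularity of $\partial\Omega$ is assumed, and $\Omega=M$ is allowed.

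A $C^1$ hypersurface $H$ *divides $\Omega$ into $A$ and $B$* if $\Omega\setminus H$ is the disjoint union of the nonempty relatively open sets $A$ and $B$. We write $|H|$ for its area, and otherwise use $|\cdot|$ for volume in $M$ or $M\times M$. The normalized Neumann isoperimetric constant is

$$
\mathrm{IN}_n^*(\Omega)=\sup_H\frac{|\Omega|^{1/n}\min\{|A|,|B|\}^{1-1/n}}{|H|}.
$$

**Theorem.** *Suppose $\mathrm{Ric}\ge-(n-1)K$ with $K\ge0$. Let $\Omega$ be a bounded convex domain of diameter $d$, and put $E=e^{(n-1)\sqrt Kd}$. Then*

$$
\mathrm{IN}_n^*(\Omega)\le 2^nE\,(2E)^{1/n}\,d\le 2^{n+1}e^{2(n-1)\sqrt Kd}\,d .
$$

*In particular, this holds for a closed manifold $\Omega=M$.*

This contains the main theorem of Dai, Wei and Zhang [DWZ], which is the bound $\mathrm{IN}_n^*(\Omega)\le40^ne^{11(n-1)\sqrt Kd}d$.

### Previous proofs

*Elementary proofs* work on balls. The proof in [DWZ] obtains an inequality on each ball from an observation of Gromov [G]. Following Anderson, it then finds a bisected ball around every point of $A$, extracts a Vitali subfamily, applies volume doubling, and sums. A second standard route, due to Coulhon and Saloff-Coste [CSC], [SC, §3.3], compares a function with its averages over balls of a well-chosen radius. It combines a pseudo-Poincaré inequality for those averages with volume estimates for balls, and then passes from functions to sets.

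*Sharp constants* are known by deeper methods. E. Milman [M] found the sharp isoperimetric profile under curvature, dimension and diameter bounds, using the regularity theory of isoperimetric minimizers. Klartag [K] and Cavalletti–Mondino [CM] treat this problem by needle decomposition. Cavalletti–Santarcangelo [CS] use the same method under the weaker measure contraction property.

Isoperimetric bounds also follow quickly from the Riemannian Brunn–Minkowski inequality [CMS]; see [BK] for such a deduction. There the work lies in the Brunn–Minkowski inequality, whose proof uses the existence and almost everywhere differentiability of optimal transport maps.

### What is new

The contribution is the proof; the constant is not sharp. We never localize to balls. Instead we keep all pairs of points of $\Omega$ and shorten every connecting geodesic by the same factor $t$. The theorem then follows from Fubini's theorem on $\Omega\times\Omega$. No covering, local inequality, approximation by functions, minimizer or transport map is needed.

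The ingredients have classical sources. Part (a) of the lemma below is the measure contraction inequality [O, St]. Part (b) adds the parameter $t$ to Gromov's estimate, as used in [DWZ]. Exchanging the two endpoints of a geodesic is the device of [G] and [CC], and choosing the scale from $|A|$ is in the spirit of [CSC]. I have not found the resulting argument in the literature. None of these results is assumed below.

## 2. Polar coordinates

We use three textbook facts; see [C, Chapter III] and, for the area formula, [F, §3.2].

**The cut locus is null.** For each $x$, almost every $y$ lies outside the cut locus of $x$. For such pairs there is a unique minimizing geodesic $\gamma_{xy}:[0,1]\to M$ from $x$ to $y$. It depends smoothly on $(x,y)$, and $\gamma_{yx}(u)=\gamma_{xy}(1-u)$. We discard all other pairs throughout.

For $p\in\Omega$, write $(r,\theta)$ for $\exp_p(r\theta)$, where $\theta$ lies in the unit sphere $S\subset T_pM$. Let $\ell(\theta)$ be the smaller of $d$ and the distance to the cut point in direction $\theta$. Then $(r,\theta)$ are coordinates on the region $U=\{0<r<\ell(\theta)\}$, which contains almost all of $\Omega$. Write the volume element as $J(r,\theta)\,dr\,d\theta$.

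**Bishop's inequality.** Let $\sigma(r)=\sinh(\sqrt Kr)/\sqrt K$, with $\sigma(r)=r$ if $K=0$. Then $J(r,\theta)/\sigma(r)^{n-1}$ is nonincreasing in $r$. Since $r\le\sigma(r)\le re^{\sqrt Kr}$, this gives

$$
J(r,\theta)\le E\,(r/s)^{n-1}J(s,\theta)\qquad\text{for }0<s\le r<\ell(\theta).\tag{1}
$$

**The area formula.** The radial projection $H\cap U\to S$ has Jacobian $|\langle\nu,\partial_r\rangle|/J$, where $\nu$ is a unit normal to $H$. Hence

$$
\int_S\ \sum_{s:\,(s,\theta)\in H}J(s,\theta)\,d\theta=\int_{H\cap U}|\langle\nu,\partial_r\rangle|\le|H|,\tag{2}
$$

where the sum runs over the crossings with $0<s<\ell(\theta)$.

## 3. The proof

Let $H$ divide $\Omega$ into $A$ and $B$, with $|A|\le|B|$. We may assume $|H|<\infty$.

**Lemma.** *For $p\in\Omega$ and $0<t\le\frac12$,*

$$
\big|\{q\in\Omega:\ \gamma_{pq}(t)\in A\}\big|\le E\,t^{-n}|A|,\tag{a}
$$

$$
\big|\{q\in\Omega:\ \gamma_{qp}([0,t])\text{ meets }H\}\big|\le2^{n-1}E\,t\,d\,|H|.\tag{b}
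$$

*Proof.* Write $q=(r,\theta)$ in polar coordinates at $p$.

(a) We have $\gamma_{pq}(t)=(tr,\theta)$. By (1) and the substitution $s=tr$, the volume in question is at most

$$
\int_S\int_0^{\ell(\theta)}\mathbf 1_A(tr,\theta)\,E\,t^{1-n}J(tr,\theta)\,dr\,d\theta\le E\,t^{-n}|A|.
$$

(b) If $q$ belongs to the set, then $(s,\theta)\in H$ for some $s\in[(1-t)r,r]$. Thus $r\in[s,s+td]$. Also $r\le2s$, so (1) gives $J(r,\theta)\le2^{n-1}EJ(s,\theta)$. Each crossing $(s,\theta)$ therefore accounts for at most $td\cdot2^{n-1}EJ(s,\theta)$ of the radial integral of $J$ over the set. Sum over the crossings, integrate in $\theta$, and apply (2). ∎

*Proof of the Theorem.* Put

$$
\tau=\left(\frac{2E|A|}{|\Omega|}\right)^{1/n},\qquad t=\min\{\tau,\tfrac12\},
$$

and let

$$
P=\{(x,y)\in\Omega\times\Omega:\ \gamma_{xy}([0,t])\text{ meets }H\}.
$$

We claim that

$$
\tfrac12|A|\,|\Omega|\ \le\ |P|\ \le\ 2^{n-1}E\,t\,d\,|H|\,|\Omega|.\tag{3}
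$$

The upper bound is (b) with $p=y$, integrated over $y\in\Omega$.

For the lower bound, note that $\gamma_{xy}$ stays in $\Omega$ by convexity, so it cannot leave $A$ without meeting $H$.

- Suppose $t=\tau$, and fix $x\in A$. By (a), the points $y\in\Omega$ with $\gamma_{xy}(t)\in A$ have volume at most $E\tau^{-n}|A|=\frac12|\Omega|$. Every other $y$ has $(x,y)\in P$. Integrating over $x\in A$ gives $|P|\ge\frac12|A||\Omega|$.

- Suppose $t=\frac12$. For $(x,y)\in A\times B$, one of the two halves of $\gamma_{xy}$ meets $H$, so $(x,y)\in P$ or $(y,x)\in P$. Since $A\times B$ and $B\times A$ are disjoint, $|P|\ge|A||B|\ge\frac12|A||\Omega|$.

This proves (3). As $t\le\tau$, we obtain $|A|\le2^nE\,\tau\,d\,|H|$, that is,

$$
|\Omega|^{1/n}|A|^{1-1/n}\le2^nE\,(2E)^{1/n}\,d\,|H|.\qquad∎
$$

## 4. Two remarks

**Other curvature conditions.** Curvature enters only through (1), so the bound $2^nE(2E)^{1/n}d$ holds for any constant $E$ for which (1) is valid. For example, suppose $\mathrm{Ric}+\mathrm{Hess}\,f\ge-\lambda$ and $|\nabla f|\le L$, with $\lambda\ge0$. A comparison theorem of Q. Zhang and M. Zhu, stated in [WSZ, Theorem 2.4], gives (1) with $E=e^{2Ld+\lambda d^2}$. Hence

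$$
\mathrm{IN}_n^*(\Omega)\le2^{n+1}e^{4Ld+2\lambda d^2}d .
$$

This improves the corresponding bound in [WSZ, Theorem 2.3], which was proved by the covering method.

**The factor $2^n$.** Take the interval $[0,1]$ with weight $\max\{x,1-x\}^{n-1}$, one of the model spaces of [CS]. Its weighted volume element satisfies (1) with $E=1$, because $\max\{p\pm r,\,1-p\mp r\}/r$ is nonincreasing in $r$. Cutting at $\frac12$ gives

$$
|A|=|B|=\frac{1-2^{-n}}{n},\qquad |H|=2^{1-n},
$$

so the normalized isoperimetric ratio is at least $(2^n-1)/(2n)$. Thus an argument that uses only (1) and also applies to weighted spaces, as ours does, cannot improve the base $2$.
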